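\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ENVY}{\mathsf{ENVY}}
\newcommand{\GAIN}{\mathsf{GAIN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Constant Envy and Constant Inefficiency in\\ Dynamic Fair Division with Unknown Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of $T$ indivisible items is allocated online to $n$ additive agents. The value vectors are drawn i.i.d.\ from a distribution $D$ on $[0,1]^n$, which may correlate the agents. Zeng and Psomas showed that ex-post Pareto efficiency can be combined with the guarantee that each pair of agents is envy-free up to one item (EF1) or envy-free with high probability. They assume that $D$ is known, has finite support, and stays fixed as $T$ grows.

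We remove all three assumptions, at an additive cost that does not grow with $T$. Our algorithm is deterministic and knows nothing about $D$. If the agents have equal expected values, then with probability $1-\delta$ each agent's envy, and her gain from any Pareto improvement, are at most $\poly(n,1/\delta)$. For unequal expected values the bounds are multiplied by their ratio. We show that exact efficiency is impossible in this setting, and that constant envy forces inefficiency $\Omega(\log T)$ if the horizon is unknown. When $D$ is known and fixed, we prove the exact guarantee of Zeng and Psomas for every distribution.
\end{abstract}

\section{Introduction}

Suppose that donated goods reach a charity one at a time, and each must be passed on to one of $n$ recipients before the next is seen. We would like no recipient to prefer another's bundle, and we would like no exchange after the fact to leave everyone better off. Zeng and Psomas~\cite{ZP} showed that these goals conflict when the items are adversarial, and that they are compatible when the items are i.i.d. Their main algorithm is Pareto efficient ex post, and each pair of agents is either EF1 with probability one or envy-free with high probability.

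That theorem makes three assumptions about the item distribution. It has finite support, it is given to the algorithm, and it is fixed while the number of items $T$ tends to infinity. The last assumption is a serious one. The number of items needed depends on the distribution, and grows without bound as the agents' valuations approach each other. Zeng and Psomas leave open what happens when the distribution may depend on $T$. We ask: \emph{how fair and how efficient can a single algorithm be, simultaneously for all distributions and all horizons?}

\subsection{Our Contributions}

We measure inefficiency by $\GAIN_i$, the most that agent $i$ can gain from a reallocation, even a fractional one, that hurts nobody. Let $\mu_i$ be agent $i$'s expected value for an item, and let $\mu=\min_i\mu_i$.

Our main result (Theorem~\ref{thm:main}) is an algorithm that knows $T$ and nothing about the distribution. With probability $1-\delta$, agent $i$'s envy and $\GAIN_i$ are both at most $C\mu_i/\mu$, where $C=\poly(n,1/\delta)$. The distribution may be arbitrary and may depend on $T$. The factor $\mu_i/\mu$ reflects the units in which the agents report values; it equals $1$, for instance, when the marginals are identical and arbitrarily correlated. Whatever the means, no reallocation improves every agent by more than $C$.

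For a fixed but unknown distribution we deduce more (Theorem~\ref{thm:fixed}). With high probability the allocation is EF1, there is no envy at all between agents whose valuations are not proportional, and the gains are bounded by any prescribed function that tends to infinity. For a fixed and known distribution we keep exact efficiency, and prove the theorem of~\cite{ZP} with no assumption on the support (Theorem~\ref{thm:exact}).

Our lower bounds explain the form of the main theorem. Exact efficiency forces linear envy if the distribution is unknown (Proposition~\ref{prop:unknown}). It forces envy $\Omega(\sqrt T)$ if the distribution is known but depends on $T$ (Theorem~\ref{thm:sqrt}). Finally, an algorithm whose envy is likely to be constant at each point in time must have gains $\Omega(\log T)$ (Theorem~\ref{thm:log}), so knowing $T$ is necessary. Table~\ref{tab} collects these results.

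\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{3.5cm}|p{5.4cm}|p{5.6cm}}
Distribution & Lower bound & Upper bound\\\hline
Known, fixed, any support & Fairness cannot be improved~\cite{ZP} & Efficient ex post; EF1 or envy-free w.h.p.\ (Theorem~\ref{thm:exact})\\\hline
Unknown, fixed & Exact efficiency forces envy $\Omega(T)$ (Proposition~\ref{prop:unknown}) & EF1 w.h.p.; gains at most any $f(T)\to\infty$ (Theorem~\ref{thm:fixed})\\\hline
Unknown, may depend on $T$ & Exact efficiency forces envy $\Omega(\sqrt T)$; constant envy at each time forces gains $\Omega(\log T)$ (Theorems~\ref{thm:sqrt}, \ref{thm:log}) & Envy and gains $O(\mu_i/\mu)$ (Theorem~\ref{thm:main})
\end{tabular}
\caption{Fairness and efficiency for correlated agents and i.i.d.\ items.}\label{tab}
\end{table}

The algorithm gives each item to the agent with the highest weighted value, and it learns the weights. The difficulty is to decide when to stop learning. Weights that keep moving can waste a constant amount each time the number of items doubles, while weights that stop too early can leave linear envy. From a short sample we construct a pseudometric $d$ on the agents and a vector of target utilities. In any nearly efficient allocation that nearly meets the targets, $i$ prefers her bundle to $j$'s by a margin proportional to $d_{ij}$ per item. This is a quantitative counterpart of the structural theorem of~\cite{ZP}. Once the sampling error is below $d_{ij}$, the margin absorbs it, and the relative weight of $i$ and $j$ can be frozen. Since $n$ agents can be split into smaller groups at most $n-1$ times, $n$ stages of learning suffice, and each has constant cost.

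\subsection{Related Work and Roadmap}

The closest work is~\cite{ZP} and its journal version~\cite{BKPPZ}. We take from it the idea of making envy-freeness strict outside cliques of agents who agree, and of balancing greedily inside cliques. Bai and G\"olz~\cite{BG} use weighted welfare maximization to obtain envy-freeness and efficiency for independent agents with known densities that are bounded above and below on intervals. Halpern, Psomas, Verma and Xie~\cite{HPVX} allow the distribution to depend on $T$, and study envy alone. They obtain constant envy when all values are i.i.d.\ across both agents and items, and envy $O(\sqrt{\log T})$ against an oblivious adversary, which covers correlated agents.

Learning weights by dual first-order steps is a standard method~\cite{BLM}. In fair division it underlies the PACE algorithm of Gao, Kroer and Peysakhovich~\cite{GKP} (see also~\cite{YLGK}), which handles unknown distributions with arbitrary support. The convergence rates in~\cite{GKP} correspond to errors of order $\tilde O(\sqrt T)$ in total value. Yang, Kumar and Kroer~\cite{YKK} obtain regret $\tilde O(1/T)$ for time-averaged generalized-mean welfare. To our knowledge, no earlier algorithm has both envy and inefficiency bounded independently of $T$ and uniformly over distributions, even when the means are equal.

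Our analysis needs a statement about the last iterate of the stochastic subgradient method. Bounds on its objective value carry a logarithmic factor~\cite{SZ}, so we bound its distance to a nearly stationary point, a criterion studied in~\cite{DD}. The proof combines an induction over suffixes, in the spirit of~\cite{SZ}, with a discrete form of the smoothing estimate for gradient flows~\cite{Br}.

\paragraph{Roadmap.} Section~\ref{sec:pre} fixes notation. Section~\ref{sec:exact} treats known distributions. Section~\ref{sec:main} proves the main result, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}

There are $n\ge2$ agents. Item $t$ has a value vector $v_t=(v_{1t},\dots,v_{nt})\in[0,1]^n$, drawn independently from a distribution $D$. It is given on arrival, irrevocably, to an agent $k_t$. Valuations are additive, and $A=(A_1,\dots,A_n)$ is the final allocation. Throughout we assume $\mu_i=\E[v_{it}]>0$ for all $i$, and write $\mu=\min_i\mu_i$.

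\paragraph{Fairness and efficiency.} Let $\ENVY_{i,j}=\max\{v_i(A_j)-v_i(A_i),0\}$ and $\ENVY=\max_{i,j}\ENVY_{i,j}$. The pair $(i,j)$ is EF1 if $i$'s envy vanishes after at most one item is removed from $A_j$. Let $\GAIN_i$ be the maximum of $v_i(Y_i)-v_i(A_i)$ over fractional allocations $Y$ with $v_k(Y_k)\ge v_k(A_k)$ for all $k$. If all gains are zero, $A$ is Pareto efficient. The \emph{loss} of $A$ at a weight vector $w$ is
\[
\Lambda(w)=\sum_t\Big(\max_k w_kv_{kt}-w_{k_t}v_{k_tt}\Big).
\]
Every term is nonnegative, and $\sum_kw_k(v_k(Y_k)-v_k(A_k))\le\Lambda(w)$ for every $Y$. Hence, for positive $w$,
\begin{equation}\label{eq:gain}
\GAIN_i\le\Lambda(w)/w_i .
\end{equation}

\paragraph{Convex functions.} We write $|\cdot|$ for the Euclidean norm, $\ee_i$ for the unit vectors and $\one$ for the all-ones vector. For convex $F$, the \emph{slope} $|\partial F(w)|$ is the least norm of a subgradient at $w$. Subgradients are monotone: $\ip{g-g'}{w-w'}\ge0$ for $g\in\partial F(w)$ and $g'\in\partial F(w')$. If $F,G$ are convex and $F-G$ is $\varepsilon$-Lipschitz, then every subgradient of $F$ at $w$ is within $\varepsilon$ of a subgradient of $G$ at $w$, as one sees by comparing directional derivatives.

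For a nonnegative random value vector $a$ and a batch of $N$ independent copies, put
\[
h(w)=\E\Big[\max_kw_ka_k\Big],\qquad \hat h(w)=\frac1N\sum_{t=1}^N\max_kw_ka_{kt}\qquad(w\in\mathbb R^n).
\]
The subgradients of $\hat h$ at $w$ are exactly the average utility vectors of fractional allocations that give each item only to maximizers of $w_ka_{kt}$. The following standard estimate is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:sample}
The Lipschitz constant of $\hat h-h$ has expectation at most $\poly(n)\sqrt{\E|a|^2/N}$.
\end{lemma}

\section{Warm-up: Exact Efficiency for Every Known Distribution}\label{sec:exact}

\begin{theorem}\label{thm:exact}
For every $D$ there are a partition of the agents into cliques, a constant $c>0$, and an online algorithm that knows $D$, such that the following hold for every $T$. The allocation is Pareto efficient ex post. Every pair within a clique is EF1 with probability $1$. With probability at least $1-e^{-cT}/c$, no agent envies an agent in another clique.
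\end{theorem}

\begin{proof}
The Eisenberg--Gale program has a solution for every $D$ (see~\cite[Theorem 1]{GKP}). That is, there are weights $w_i>0$ and a fractional rule $x(v)$ that gives each item only to maximizers of $w_iv_i$ and satisfies $\E[w_iv_ix_i]=1$ for all $i$. Call $p=\max_iw_iv_i$ the \emph{price} of an item, and the set $S$ of maximizers its \emph{type}. Let $P_S=\E[p\,1_{\text{type }S}]$, and keep only types with $P_S>0$.

A \emph{plan} is a nonnegative matrix $y$ with $\sum_iy_{iS}=P_S$ and $y_{iS}=0$ for $i\notin S$. It gives an item of type $S$ to $i$ with probability $y_{iS}/P_S$. Agent $i$ then spends $e_i=\sum_Sy_{iS}$ per item in expectation. Let $g_{ij}=\E[(p-w_iv_i)1_{j\text{ gets the item}}]\ge0$. This is linear in $y$, and vanishes exactly when $i$ belongs to every type that $j$ holds. The expected increment of $w_i(v_i(A_i)-v_i(A_j))$ is
\[
s_{ij}=e_i-e_j+g_{ij}.
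\]
Call a plan \emph{good} if all $e_i>0$ and every pair $i\ne j$ satisfies either $s_{ij}>0$, or $e_i=e_j$ and $g_{ij}=0$. The equilibrium gives a good plan, and good plans form a convex set. By averaging, choose a good plan for which both the set of pairs with $s_{ij}>0$ and the support are the largest possible. Draw an edge $i\to j$ when $s_{ij}=0$.

Along an edge $i\to j$, agent $i$ can take over a small multiple of $j$'s row. By such transfers we can change $e$ by a small multiple of any vector $\nu$ in the cone $\mathcal K$ generated by $\{\ee_i-\ee_j:i\to j\}$. If $\nu_i\ge\nu_j$ on every edge, the new plan is good.

We claim that every edge lies on a cycle. Otherwise take an edge $i\to j$ with no path from $j$ to $i$, and let $b=\ee_i-\ee_j$. Then $-b\notin\mathcal K$, since the indicator of the set reachable from $j$ separates them. Let $\nu$ be the sum of $b$ and the projection of $-b$ onto $\mathcal K$. Then $0\ne\nu\in\mathcal K$, and $\nu$ has nonnegative inner product with all of $\mathcal K$. As $\ip\nu\nu>0$, the inequality $\nu_k\ge\nu_l$ is strict on some edge $k\to l$. The transfer makes $s_{kl}$ positive, a contradiction.

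A transfer around a cycle has $\nu=0$. By maximality of the support, $i$ therefore already holds every type of $j$ whenever $i\to j$. So the members of a strongly connected component, which we call a clique, hold the same types and spend the same amount, and $s_{ij}>0$ between cliques. Averaging the rows within each clique preserves these properties.

The algorithm draws a clique for each item according to the averaged plan, and gives the item to the member whose bundle has the least total price. Items of discarded types go to any maximizer of $w_iv_i$; almost surely they are worthless. Always $\Lambda(w)=0$, so the allocation is Pareto efficient. The members of a clique agree, after weighting, on the items it receives. Hence they are EF1, and the prices of their bundles differ by at most $\max_kw_k$.

Finally let $i$ and $j$ be in different cliques, and put $\kappa=1-g_{ij}/e_j$. The next recipient in $j$'s clique is determined before the next item arrives. Therefore $w_iv_i(A_j)-\kappa\,p(A_j)$ is a martingale with bounded increments. The total price received by a clique is a sum of i.i.d.\ bounded terms. By Azuma's inequality, $w_i(v_i(A_i)-v_i(A_j))$ is within $Ts_{ij}/2$ of $T(e_i-\kappa e_j)=Ts_{ij}$, except with exponentially small probability.
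\end{proof}

\section{When Fairness and Efficiency Survive Learning}\label{sec:main}

\begin{theorem}\label{thm:main}
For all $n$ and $\delta\in(0,1)$ there are $C=\poly(n,1/\delta)$ and a deterministic online algorithm, given only $n$, $\delta$ and $T$, with the following property. For every $T$ and every $D$, with probability at least $1-\delta$,
\[
\ENVY_{i,j}\le C\mu_i/\mu\quad\text{and}\quad\GAIN_i\le C\mu_i/\mu\qquad\text{for all }i,j.
\]
Moreover, on this event there are weights $\lambda$ with $1/C\le\lambda_i\mu_i\le C$ and $\Lambda(\lambda)\le C/\mu$.
\end{theorem}

Until the end of the proof, $O(\cdot)$ hides factors polynomial in $n$ and $1/\delta$. We fix
\[
\delta'=\frac\delta{10n},\quad \eta=\frac1{200n^3},\quad B=16n^2,\quad \vartheta=\frac1{256n^2},\quad r_1=\frac{\eta\delta'}{100n^2},\quad\varepsilon_1=\vartheta r_1,
\]
and then a sufficiently large integer $K=\poly(n,1/\delta)$. An event is \emph{likely} if it has probability at least $1-\delta'$, given the history before the items it concerns. We use at most $10n$ likely events, mostly obtained from Markov's inequality, and assume that they all occur. If an instruction of the algorithm is undefined, the remaining items are allocated arbitrarily.

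\subsection{Calibration}

\begin{lemma}\label{lem:cal}
From an initial batch of items, allocated arbitrarily, we can compute numbers $c_i>0$ and $L$ and a convex function $h_0$ with the following properties. Here $a_{it}=c_iv_{it}$, and $h$ is defined from $a$.
\begin{enumerate}
\item Both $c_i\mu_i$ and its reciprocal are $O(1)$. Also $\E|a|^2\le L$ and $2n\le L=O(1/\mu)$.
\item The function $h_0-h$ is $\varepsilon_1$-Lipschitz, and $\one\in\partial h_0(\one)$.
\item Agent $i$ values the whole batch at $O(\mu_i/\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the sequence of items as infinite. Let $\tau_i$ be the first time at which $i$'s value for all items seen reaches $1$, and let $\tau=\max_i\tau_i$. Wald's identity gives $\E\tau_i\le2/\mu_i$. The bounds $\tau_i\mu_i\le2/\delta'$ and $\tau_i\mu_i\ge\delta'$ are both likely, the second because the first $\lfloor\delta'/\mu_i\rfloor$ items have expected value at most $\delta'$. For later items, the values $b_i=\tau_iv_i$ thus have means in $[\delta',2/\delta']$, and $\E|b|^2\le2n\tau/\delta'$.

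Take the next $K\tau$ items as a sample. By Lemma~\ref{lem:sample}, it is likely that $\hat h-h$, defined from $b$, is $\varepsilon_1\delta'/(2n)$-Lipschitz. Evaluating at $\ee_i$ shows that the sample means of the $b_i$ lie in $[\delta'/2,3/\delta']$. Compute the fractional allocation of the sample that maximizes the product of utilities, and let $U_i$ be $i$'s average $b$-utility. This allocation is proportional, so $\delta'/(2n)\le U_i\le3/\delta'$. It gives items only to maximizers of $b_i/U_i$. Put $c_i=\tau_i/U_i$ and $L=(2n/\delta')^3\tau$, and let $h_0$ be the empirical function of the sample, defined from $a$. The first two properties follow.

The length $(K+1)\tau$ of the batch is a stopping time with expectation $O(1/\mu)$. By Wald's identity, it is likely that $\sum_i\sum_tv_{it}/\mu_i=O(1/\mu)$ over the batch. This is the third property.
\end{proof}

If the items run out during calibration, the third property proves Theorem~\ref{thm:main} with $\lambda_i=1/\mu_i$. From now on, utilities and losses are computed with $a$ in place of $v$.

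\subsection{A Robust Target}

Consider the compact set of nearly balanced weight vectors
\[
Q=\{w:\ |u+w-2\cdot\one|\le\eta\text{ for some }u\in\partial h_0(w)\}.
\]
Since $\one\in\partial h_0(\one)$, we have $\one\in Q$, and monotonicity gives
\begin{equation}\label{eq:minty}
|u-\one|^2+|w-\one|^2\le|u+w-2\cdot\one|^2\qquad\text{for all }u\in\partial h_0(w).
\end{equation}
So every $w\in Q$ is within $\eta$ of $\one$, and so is one of the subgradients of $h_0$ at $w$. Define
\[
m_{ij}=\max_{w\in Q}(w_i-w_j)\ge0,\qquad d_{ij}=m_{ij}+m_{ji},
\]
and let $w^{(ij)}\in Q$ attain $m_{ij}$. Then $d$ is a pseudometric. If $\Delta$ is the difference of two points of $Q$, then $|\Delta_i-\Delta_j|\le d_{ij}$.

\begin{lemma}\label{lem:target}
There are $w^1\in Q$ and $u^*\in\partial h_0(w^1)$ such that $|u^*+w^1-2\cdot\one|\le\eta/3$ and
\[
u^*_j-u^*_i\le m_{ij}-d_{ij}/(4n^2)\qquad\text{for all }i,j.
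\]
\end{lemma}

\begin{proof}
Let $w^\circ$ be the average of the points $w^{(ij)}$, $i\ne j$. One of them has $w_i-w_j=-m_{ji}$, so $w^\circ_i-w^\circ_j\le m_{ij}-d_{ij}/n^2$. Let $w^1$ minimize $h_0(w)+\frac38|w|^2-\ip{2\cdot\one-\frac14w^\circ}{w}$. Then
\[
u^*:=2\cdot\one-\tfrac34w^1-\tfrac14w^\circ\in\partial h_0(w^1).
\]
The inequality $\ip{u^*-\one}{w^1-\one}\ge0$ gives $|w^1-\one|\le|w^\circ-\one|/3\le\eta/3$. Hence $u^*+w^1-2\cdot\one=(w^1-w^\circ)/4$ has norm at most $\eta/3$, and $w^1\in Q$. Finally, $u^*_j-u^*_i=\frac34(w^1_i-w^1_j)+\frac14(w^\circ_i-w^\circ_j)$.
\end{proof}

The vector $u^*$ is our target. The next lemma shows that an allocation with small loss cannot have much envy unless its utilities are far from the target.

\begin{lemma}\label{lem:envy}
Let $A$ allocate a batch of $N$ items for which $\hat h-h_0$ is $2\eta$-Lipschitz. Suppose that the average utilities $\bar u_k=a_k(A_k)/N$ satisfy $|\bar u-\one|\le\eta$. Then for all $w\in Q$ and $i\ne j$,
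\[
a_i(A_j)-a_i(A_i)\le N\Big(\bar u_j-\bar u_i-m_{ij}+\frac{d_{ij}}{8n^2}\Big)+2\Lambda(w).
\]
\end{lemma}

\begin{proof}
We move $w$ toward $w'=w^{(ij)}$, changing each coordinate by an amount of order $d_{ij}$ only. Put $\rho_k=(w'_k/w_k)/(w'_j/w_j)$ and $\gamma=\max\{\rho_i-1,0\}$. We have $w'_i/w'_j\le1+m_{ij}/(1-\eta)$ and $w_i/w_j\ge1-m_{ji}/(1-\eta)$, so $\gamma\le2d_{ij}$. Let $\phi$ clip its argument to $[1,1+\gamma]$, and put $w''_k=\phi(\rho_k)w_k$. Then $w''_j/w''_i\le w'_j/w'_i$.

Fix an item $a$, let $p=\max_lw_la_l$, and let $k$ maximize $w'_ka_k$. We claim that $w''_la_l\le\phi(\rho_k)p$ for all $l$. If $\rho_l\le\rho_k$, this holds because $\phi$ is nondecreasing. Otherwise it holds because $w_la_l\le(\rho_k/\rho_l)p$ and $\phi(\rho)/\rho$ is nonincreasing. Since $w$ and $w'$ are within $\eta$ of $\one$, we also have $p\le(1+4\eta)a_k$. Thus
\[
\max_lw''_la_l-\max_lw_la_l\le(1+4\eta)(\phi(\rho_k)-1)a_k .
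\]
There is $u'\in\partial\hat h(w')$ within $3\eta$ of $\one$. Average the last inequality over the fractional allocation that realizes $u'$. Since $\Lambda(w)=N(\hat h(w)-\ip w{\bar u})$, we get
\[
\frac{\Lambda(w'')-\Lambda(w)}N\le\sum_k(\phi(\rho_k)-1)\big((1+4\eta)u'_k-w_k\bar u_k\big)\le10n\eta\gamma\le20n\eta d_{ij}.
\]
Looking only at the items of $A_j$ gives $w''_ia_i(A_j)-w''_ja_j(A_j)\le\Lambda(w'')$. Also $w'_j/w'_i\le1-m_{ij}/(1+\eta)$, and $\bar u_j,w''_i\ge1-\eta$. Therefore
\[
\frac{a_i(A_j)}N\le\frac{w'_j}{w'_i}\bar u_j+\frac{\Lambda(w'')}{(1-\eta)N}\le\bar u_j-m_{ij}+25n\eta d_{ij}+\frac{2\Lambda(w)}N .
\]
Subtract $\bar u_i$ and use $25n\eta=1/(8n^2)$.
\end{proof}

\subsection{The Algorithm}

Starting from $r_1$, we define a sequence of scales. Let $\mathcal P_\ell$ be the partition of the agents into components of the graph with edges $\{d_{ij}\le r_\ell\}$. Let $R_\ell\le nr_\ell$ be the largest distance within a part. Put
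\[
r_{\ell+1}=R_\ell/(2n),\qquad\varepsilon_\ell=\vartheta r_\ell .
\]
Each of $r_\ell$, $R_\ell$ and $\varepsilon_\ell$ at least halves at every step. If $R_\ell>0$, then $\mathcal P_{\ell+1}$ is strictly finer than $\mathcal P_\ell$, so $R_\ell=0$ for some $\ell\le n$.

Let $\Pi_\ell$ be the orthogonal projection onto vectors that are constant on each part of $\mathcal P_\ell$. Given \emph{anchors} $w^1,\dots,w^\ell$, define
\[
\Psi_\ell(w)=\sum_{k\le\ell}4\varepsilon_k\,|\Pi_k(w-w^k)|,\qquad F_\ell(w)=h(w)-\ip{u^*}w+\Psi_\ell(w),
\]
with $\Psi_0=0$. The penalty $\Psi_\ell$ is $8\varepsilon_1$-Lipschitz. Its role is to freeze the average weight of each part. The algorithm does not know $F_\ell$, but each item supplies an unbiased subgradient of it.

\medskip
\noindent\textbf{Algorithm 1 (Learn and Freeze).} Calibrate, and compute $w^1$, $u^*$ and the scales. Then run stages $\ell=1,2,\dots$ until no items remain.
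\begin{enumerate}
\item Let $N$ be the smaller of $\lceil KL/r_{\ell+1}^2\rceil$ (infinite if $r_{\ell+1}=0$) and the number of remaining items. Put $s=B/N$ and $x_1=w^\ell$.
\item For $t=1,\dots,N$, give the $t$-th item of the stage to the first agent $k$ who maximizes $x_{t,k}a_{kt}$. Let $u_t=a_{kt}\ee_k$, choose $\psi_t\in\partial\Psi_\ell(x_t)$, and set
\[
g_t=u_t-u^*+\psi_t,\qquad x_{t+1}=x_t-sg_t .
\]
\item Let $\hat F_\ell$ be $F_\ell$ with $h$ replaced by the empirical function $\hat h$ of this stage. Let $w^{\ell+1}$ minimize $\hat F_\ell$ over the ball of radius $\eta/8$ around $w^\ell$.
\end{enumerate}

There are at most $n$ stages, and in each of them
\begin{equation}\label{eq:NR}
NR_\ell^2=O(L).
\end{equation}
Call a stage \emph{long} if $N\ge KL$. Every stage but the last is long. By Lemma~\ref{lem:sample}, it is likely that $\hat h-h$ is $\eta$-Lipschitz in a long stage, and $\varepsilon_{\ell+1}$-Lipschitz in a stage $\ell$ that is not the last.

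We will use the following test for membership in $Q$:
\begin{equation}\label{eq:test}
|w-w^1|\le\eta/4\ \text{ and }\ |\partial F_\ell(w)|\le\eta/8\quad\Longrightarrow\quad w\in Q .
\end{equation}
Indeed, $h_0$ then has a subgradient $u$ at $w$ with $|u-u^*|\le\eta/8+9\varepsilon_1\le\eta/4$. By Lemma~\ref{lem:target}, $|u+w-2\cdot\one|\le\eta/3+\eta/4+\eta/4<\eta$.

\begin{lemma}[Freezing]\label{lem:freeze}
In every stage, $F_\ell$ has a global minimizer $y^\ell\in Q$, determined before the stage begins, with $|y^\ell-w^\ell|\le2\sqrt nR_\ell$. If the stage is not the last, then $w^{\ell+1}\in Q$ and $|w^{\ell+1}-w^\ell|\le2\sqrt nR_\ell$. All these points are within $\eta/16$ of $w^1$.
\end{lemma}

\begin{proof}
The last assertion follows from the others, since $\sum_\ell2\sqrt nR_\ell\le4n^{3/2}r_1\le\eta/16$. We use induction, and also maintain $|\partial F_{\ell-1}(w^\ell)|\le\varepsilon_\ell$. For $\ell=1$ this follows from $u^*\in\partial h_0(w^1)$.

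Let $\tilde F$ be $F_\ell$ or, if the stage is not the last, $\hat F_\ell$. In both cases $\tilde F-F_\ell$ is $\varepsilon_\ell$-Lipschitz. Let $y$ minimize $\tilde F$ over the ball of radius $\eta/8$ around $w^\ell$, and put $\Delta=y-w^\ell$. The induction hypothesis gives
\begin{equation}\label{eq:kink}
0\ge\tilde F(y)-\tilde F(w^\ell)\ge-2\varepsilon_\ell|\Delta|+4\varepsilon_\ell|\Pi_\ell\Delta| .
\end{equation}
Hence $|\Pi_\ell\Delta|\le|\Delta|/2$. By optimality, $-\zeta\Delta\in\partial\tilde F(y)$ for some $\zeta\ge0$. Thus $\tilde F(w^\ell)\ge\tilde F(y)+\zeta|\Delta|^2$, and \eqref{eq:kink} gives $\zeta|\Delta|\le2\varepsilon_\ell$. It follows that $|\partial F_\ell(y)|\le3\varepsilon_\ell$, so $y\in Q$ by \eqref{eq:test}.

Both $y$ and $w^\ell$ lie in $Q$, so $|\Delta_i-\Delta_j|\le R_\ell$ within each part. Therefore $|\Delta-\Pi_\ell\Delta|\le\sqrt nR_\ell$, and $|\Delta|\le2\sqrt nR_\ell<\eta/8$. So $y$ is interior to the ball and minimizes $\tilde F$ globally. For $\tilde F=F_\ell$ this gives $y^\ell$. For $\tilde F=\hat F_\ell$ it gives the claims about $w^{\ell+1}$, including $|\partial F_\ell(w^{\ell+1})|\le\varepsilon_{\ell+1}$.
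\end{proof}

\subsection{Analysis of a Stage}

The utilities in a stage are determined, up to the penalty, by its final weights. We will show that these are very close to $Q$, using the following lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}[Last iterate]\label{lem:last}
Let $F$ be convex on $\mathbb R^n$ with a minimizer $y$, and let $x_{t+1}=x_t-sg_t$. Suppose that, given the past, $\E g_t\in\partial F(x_t)$ and $\E|g_t|^2\le\sigma^2$. Then $\E|x_{t+1}-y|^2\le|x_1-y|^2+ts^2\sigma^2$. Moreover, for every power of two $k\le N/2$ there is a random point $z$ with
\[
\E|x_{N+1}-z|^2\le2ks^2\sigma^2,\qquad\E|\partial F(z)|^2\le\frac{4\sigma^2}k+\frac{16|x_1-y|^2}{(sN)^2}.
\]
\end{lemma}

In stage $\ell$ the hypotheses hold with $F=F_\ell$, $y=y^\ell$ and $\sigma^2=4L$. To control the loss, let $f_t(w)=\max_kw_ka_{kt}-\ip{u^*}w+\Psi_\ell(w)$ and define
\begin{equation}\label{eq:Gamma}
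\Gamma_\ell(w)=\sum_{t=1}^N\big(f_t(w)-f_t(x_t)-\ip{g_t}{w-x_t}\big).
\end{equation}
The maximum in $f_t$ contributes exactly the loss $\Lambda_\ell(w)$ of this stage, and $\Psi_\ell$ contributes a nonnegative amount. So $\Gamma_\ell\ge\Lambda_\ell\ge0$.

\begin{lemma}\label{lem:stage}
In a long stage, on four further likely events,
\[
\Gamma_\ell(y^\ell)=O(L),\qquad|x_{N+1}-x_1|=O\big(R_\ell+\sqrt{L/N}\big),
\]
and every agent's envy for the bundles of this stage is $O(L)$.
\end{lemma}

\begin{proof}
We have $\E[f_t(y^\ell)-f_t(x_t)]\le0$, because $y^\ell$ minimizes $F_\ell$. Expanding $|x_{t+1}-y^\ell|^2$ and telescoping gives
\[
\E\,\Gamma_\ell(y^\ell)\le\E\sum_t\ip{g_t}{x_t-y^\ell}\le\frac{|x_1-y^\ell|^2}{2s}+\frac{Ns\sigma^2}2=O(NR_\ell^2+L).
\]
By \eqref{eq:NR}, the first claim is likely. By Lemma~\ref{lem:last}, it is also likely that
\[
|x_{N+1}-y^\ell|^2\le(4nR_\ell^2+4B^2L/N)/\delta'\le(\eta/16)^2 .
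\]
This proves the second claim.

Now apply Lemma~\ref{lem:last} with $KL/4<k\le KL/2$. We get $\E|\partial F_\ell(z)|^2\le64/K+64nR_\ell^2/B^2\le\delta'(\eta/8)^2$. So it is likely that $|\partial F_\ell(z)|\le\eta/8$. It is also likely that
\[
|x_{N+1}-z|\le2B\sqrt{K/\delta'}\,L/N .
\]
This bound is $O(L/N)$, and it is at most $\eta/16$ since $N\ge KL$. Hence $|z-w^1|\le3\eta/16$, and $z\in Q$ by \eqref{eq:test}.

Summing the updates shows that the average utilities of the stage satisfy
\[
\bar u=u^*+(x_1-x_{N+1})/B-\bar\psi,\qquad\text{where }\bar\psi=\frac1N\sum_t\psi_t .
\]
Together with \eqref{eq:minty}, this gives $|\bar u-\one|\le\eta$. Fix $i\ne j$. The $k$-th term of $\Psi_\ell$ contributes at most $8\varepsilon_k$ to $|\bar\psi_i-\bar\psi_j|$. It contributes nothing unless $\mathcal P_k$ separates $i$ from $j$, in which case $r_k<d_{ij}$. Since the scales decrease geometrically, $|\bar\psi_i-\bar\psi_j|\le16\vartheta d_{ij}$. Both $x_1$ and $z$ lie in $Q$, so Lemma~\ref{lem:target} gives
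\[
\bar u_j-\bar u_i\le u^*_j-u^*_i+\frac{d_{ij}}B+16\vartheta d_{ij}+O(L/N)\le m_{ij}-\frac{d_{ij}}{8n^2}+O(L/N).
\]
By Lemma~\ref{lem:envy} with $w=y^\ell$, the envy of $i$ for $j$ is at most $O(L)+2\Lambda_\ell(y^\ell)=O(L)$.
\end{proof}

\subsection*{Putting the Stages Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q\le n$ be the last stage. If it is not long, it is likely that the total value of its items to all agents is $O(L)$. Its envy and its loss at $y^q$ are then $O(L)$ as well. We have used at most $(2n+2)+5n+1\le10n$ likely events.

Envy is subadditive over batches. By Lemmas~\ref{lem:cal} and~\ref{lem:stage}, the total envy is $O(1/\mu)$ in rescaled values. Dividing by $c_i$ gives $\ENVY_{i,j}=O(\mu_i/\mu)$.

For efficiency we need one weight vector for all stages, and we use $y^q$. Fix $\ell<q$ and put $\Delta=y^q-y^\ell$. By Lemma~\ref{lem:freeze}, $|\Delta|=O(R_\ell)$. From \eqref{eq:Gamma} and $\sum_tg_t=(x_1-x_{N+1})/s$,
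\[
\Gamma_\ell(y^q)=\Gamma_\ell(y^\ell)+N\big(\hat F_\ell(y^q)-\hat F_\ell(y^\ell)\big)-\frac NB\ip{x_1-x_{N+1}}\Delta .
\]
The function $\hat F_\ell-F_q$ is Lipschitz with constant $\varepsilon_{\ell+1}+\sum_{k>\ell}4\varepsilon_k\le9\varepsilon_{\ell+1}=O(R_\ell)$, and $y^q$ minimizes $F_q$. So the middle term is at most $O(NR_\ell^2)$. By Lemma~\ref{lem:stage}, the last term is $O(NR_\ell^2+R_\ell\sqrt{NL})$. Using \eqref{eq:NR}, we conclude that $\Lambda_\ell(y^q)\le\Gamma_\ell(y^q)=O(L)$.

The last stage and the calibration batch also have loss $O(1/\mu)$ at $y^q$. Since $|y^q-\one|\le\eta$, the weights $\lambda_i=c_iy^q_i$ are as required, and \eqref{eq:gain} bounds the gains.
\end{proof}

\subsection{Beyond Constant Envy: Fixed Unknown Distributions}

Call $i$ and $j$ \emph{proportional} if $v_i=cv_j$ almost surely for a constant $c$. Such agents cannot in general be made envy-free. For all other pairs, a short block of items creates enough slack to absorb the errors of Theorem~\ref{thm:main}. That such slack exists in the absence of efficiency constraints is classical~\cite{Ba}.

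\begin{theorem}\label{thm:fixed}
Let $f(T)\to\infty$. There is an online algorithm, given only $n$ and $T$, such that for every fixed $D$ the following hold with probability tending to $1$. The allocation is EF1, agents who are not proportional do not envy each other, and $\GAIN_i\le f(T)$ for all $i$.
\end{theorem}

\begin{proof}
Constants may now depend on $D$. Choose an integer $M\to\infty$ with $M^7\le\min\{f(T),T\}$, and $\delta\to0$ so slowly that $C\le M$ in Theorem~\ref{thm:main}, both for large $T$. Let $\varphi_i=v_i/\sum_kv_k$, with $0/0=0$. Use the inner product $(\varphi,\varphi')=\E[\varphi\varphi'\sum_kv_k]$ and its norm, and let $\beta_i=\min_k\|\varphi_k\|/\|\varphi_i\|$. We divide the items into four blocks.

The first $M^2$ items are allocated arbitrarily. From them we compute the empirical versions $\hat\beta_i\le1$, which converge to $\beta_i$ in probability. With probability tending to $1$, they also reveal the classes of proportional agents.

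Each of the next $M^4$ items goes to $i$ with probability $(1+\hat\beta_i\varphi_i-\frac1n\sum_k\hat\beta_k\varphi_k)/n$. The expected increment of $v_i(A_i)-v_i(A_j)$ converges to
\[
\frac{\min_k\|\varphi_k\|}n\Big(\|\varphi_i\|-\frac{(\varphi_i,\varphi_j)}{\|\varphi_j\|}\Big).
\]
By Cauchy--Schwarz this is positive unless $i$ and $j$ are proportional. So every other pair acquires slack $\Omega(M^4)$. For proportional agents $\hat\beta_i\varphi_i=\hat\beta_j\varphi_j$, so the increments have mean exactly zero, and their sum is $o(M^3)$ with probability tending to $1$.

The third block contains all remaining items but the last $M^3$. On it we run Algorithm~1, which adds envy $O(M)$.

The last $M^3$ items go to the classes in rotation. Within a class, each goes to the member whose whole bundle is currently worth least. The class receives value $\Omega(M^3)$ and starts with differences $o(M^3)$, so every member receives an item. Each member was the poorest when she received her last item, so the class is EF1. The slack $\Omega(M^4)$ between classes survives the other three blocks.

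With the weights $\lambda$ of the third block, the total loss is $O(CM^4)$. By \eqref{eq:gain}, the gains are $O(M^6)$, which is at most $f(T)$ for large $T$.
\end{proof}

\section{When Fairness and Efficiency Conflict}\label{sec:lower}

All our examples have two agents whose means are within a factor of two. The algorithms may be randomized, and the Pareto improvements are swaps of whole items. We first show that an unknown distribution forces constant inefficiency.

\begin{proposition}\label{prop:unknown}
There are two fixed distributions such that, for every algorithm and every $T$, under one of them $\Pr[\max_i\GAIN_i\ge1/2\text{ or }\ENVY\ge T/10]\ge1/8-o(1)$.
\end{proposition}

\begin{proof}
The first distribution gives $(1,1)$ with probability $1/4$ and $(1,1/2)$ otherwise. The second is its mirror image. By symmetry, assume that a first item $(1,1)$ goes to agent 1 with probability at least $1/2$. Under the first distribution, such an item arrives and goes to agent 1 with probability at least $1/8$. If agent 2 ever receives an item $(1,1/2)$, a swap gains her $1/2$ at no cost to agent 1. Otherwise her envy is at least $(3/8-1/4-o(1))T$, with probability $1-o(1)$.
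\end{proof}

Knowing the distribution does not restore exact efficiency if it may depend on $T$.

\begin{theorem}\label{thm:sqrt}
For every $T$ there is a distribution $D$ such that every algorithm, even one that knows $D$ and $T$, satisfies $\Pr[A\text{ is Pareto efficient and }\ENVY\le x]=O((x+\log T)/\sqrt T)$ for all $x\ge0$.
\end{theorem}

\begin{proof}
Let $v_1=1$ and $v_2=1-U/T$, with $U$ uniform on $[0,1]$. We may assume $x\le\sqrt T$. Envy at most $x$ forces $\big||A_2|-T/2\big|\le(x+1)/2$. Efficiency forces every item of agent 2 to have smaller $U$ than every item of agent 1, since otherwise a swap helps agent 2.

Condition on the first $\lfloor T/2\rfloor$ items and their allocation. Among them, let $\alpha$ be the largest $U$ held by agent 2 (or $0$), and $\beta$ the smallest held by agent 1 (or $1$). We may assume $\alpha<\beta$. Then $(\alpha,\beta)$ is a gap between consecutive sample points. Except with probability $O(1/T)$, all such gaps have length at most $8\ln T/T$, and only $O(\log T)$ later items fall in $(\alpha,\beta)$. With the same exception, $|A_2|$ can be near $T/2$ only if $\alpha\in[1/4,3/4]$.

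Later items with $U\le\alpha$ must go to agent 2, and those with $U\ge\beta$ to agent 1. So the number of later items with $U\le\alpha$ must lie in an interval of length $x+O(\log T)$ that is determined by the first half. This number is binomial, and takes each value with probability $O(1/\sqrt T)$.
\end{proof}

Finally, an algorithm that does not know the horizon must keep envy small at each time $t$. This has a logarithmic cost. Let $A^t$ be the allocation of the first $t$ items.

\begin{theorem}\label{thm:log}
There are absolute constants $c,\delta_0>0$ with the following property. For every $T$ there is a distribution $D$ with equal means such that the following holds whenever $1\le x\le c\sqrt T$. If an algorithm, which may know $D$, satisfies $\Pr[\ENVY(A^t)>x]\le\delta_0$ for each $t\le T$, then with probability at least $1/2$ some reallocation of $A^T$ improves both agents by $c\log(\sqrt T/x)$.
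\end{theorem}

\begin{proof}
Let $\gamma=1/\sqrt T$. Items are of type 1, with values $(1,1-\gamma)$, or of type 2, with values $(1-\gamma,1)$, with equal probability. Let $S_t$ be the number of type 1 items minus the number of type 2 items. Let $M_i^t$ count the items of the other type that agent $i$ holds. Then
\[
X_t:=|A_1^t|-|A_2^t|=S_t+2(M_1^t-M_2^t).
\]
Call $t$ \emph{good} if $\ENVY(A^t)\le x$. At good times $|X_t|\le x+\gamma t$. Swaps improve both agents by $\gamma\min\{M_1^T,M_2^T\}$.

Consider the $J=\Theta(\log(\sqrt T/x))$ powers of two $q$ with $x\sqrt T\le q\le T/200$. For each, put $b=3\gamma q$, so that $|X_t|\le b$ at good times $t\le2q$. Pack $(q,2q]$ with disjoint blocks of length $\lceil16b^2\rceil\le\min\{17b^2,q\}$, and give each block weight $b\le\sqrt T$. There are at least $q/(34b^2)$ blocks for this $q$. So the total weight $W$ over all $q$ is at least $J\sqrt T/102$.

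A block is \emph{rising} if $S$ increases over it by at least $4b$. This has probability at least an absolute constant $p>0$, independently for different blocks. If a rising block has two good endpoints, then $M_2$ grows over it by at least $b$. Falling blocks do the same for $M_1$.

The total weight of rising blocks has mean at least $pW$ and variance at most $W\sqrt T\le102W^2/J$. If $c$ is small, then $J$ is large, and this weight is at least $pW/2$ with probability $7/8$. The same holds for falling blocks. Blocks with an endpoint that is not good have expected total weight at most $2\delta_0W$. For $\delta_0=p/32$, their weight is at most $pW/4$ with probability $3/4$. So with probability at least $1/2$, both $M_1^T$ and $M_2^T$ are at least $pW/4=\Omega(J\sqrt T)$.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:end}

For i.i.d.\ items and a known horizon, envy and inefficiency can both be kept bounded with no knowledge of the distribution. The dependence on $T$ in Theorem~\ref{thm:main} is optimal. Neither its additive inefficiency nor its use of the horizon can be removed.

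\paragraph{Future directions.} We have not determined whether the factor $\mu_i/\mu$ can be removed from the envy bound. It matters only when some agent's expected value is much smaller than another's. We have also made no attempt to optimize the dependence on $n$ and $\delta$. Finally, computing the numbers $m_{ij}$ requires optimizing over the set $Q$, which need not be convex, and we do not claim a running time polynomial in $n$.

\appendix
\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
We use the following maximal inequality~\cite[Theorems 2.6.4 and 2.14.1]{VW}. If $\mathcal C$ is a suitably measurable class of sets of VC dimension $V\ge1$ and $f$ is square integrable, then for i.i.d.\ samples $a_1,\dots,a_N$ and an absolute constant $c$,
\[
\E\sup_{S\in\mathcal C}\Big|\frac1N\sum_tf(a_t)1_S(a_t)-\E[f1_S]\Big|\le c\sqrt{V\,\E f^2/N}.
\]
Let $u(w,a)=a_k\ee_k$, where $k$ is the first maximizer of $w_ka_k$. Its expectation and its empirical average are subgradients at $w$ of $h$ and $\hat h$. Integrating along segments, the Lipschitz constant of $\hat h-h$ is at most the supremum over $w$ of the distance between them. The $i$-th coordinate of $u(w,a)$ is $a_i$ times the indicator of an intersection of $n-1$ halfspaces. Such intersections have VC dimension $\poly(n)$. Apply the inequality to each coordinate.
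\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:last}]
Let $P(z)$ minimize $F(\cdot)+|\cdot-z|^2/(2s)$. Then $P(z)=z-sq$ for some $q\in\partial F(P(z))$. Monotonicity gives $|q|\le|\partial F(z)|$, so $P$ does not increase the slope. We prove two estimates and then chain them.

\emph{The iterates track $P$.} Let $z$ be determined before $g_t$ is drawn, and write $P(z)=z-sq$. Conditioning on the past and using monotonicity,
\[
\E|x_{t+1}-P(z)|^2\le|x_t-P(z)|^2-2s\ip q{x_t-P(z)}+s^2\sigma^2\le|x_t-z|^2+s^2\sigma^2 .
\]
Since $P(y)=y$, this proves the first assertion. It also gives
\begin{equation}\label{eq:track}
\E|x_{t+k}-P^k(x_t)|^2\le ks^2\sigma^2 .
\end{equation}

\emph{Iterating $P$ reduces the slope.} For all points $z,z'$ we claim that
\begin{equation}\label{eq:smooth}
|\partial F(P^k(z))|^2\le|\partial F(z')|^2+|z-z'|^2/(sk)^2 .
\end{equation}
Write $z_t=P^t(z)=z_{t-1}-sq_t$. The norms $|q_t|$ are nonincreasing, and convexity gives $F(z_{t-1})\ge F(z_t)+s|q_t|^2$. Hence $F(z_t)\ge F(z_k)+s(k-t)|q_k|^2$ for $t\le k$. Also
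\[
|z_t-z'|^2\le|z_{t-1}-z'|^2-2s\big(F(z_t)-F(z')\big)-s^2|q_t|^2 .
\]
Sum this over $1\le t\le k$, and use $F(z_k)-F(z')\ge-|\partial F(z')|\,|z_k-z'|$. We obtain
\[
(sk)^2|q_k|^2\le|z-z'|^2+2sk|\partial F(z')|\,|z_k-z'|-|z_k-z'|^2\le|z-z'|^2+(sk)^2|\partial F(z')|^2,
\]
which proves \eqref{eq:smooth}.

\emph{Chaining.} For each power of two $k\le N/2$, put $z^{(k)}=P^k(x_{N+1-2k})$ and $G_k=\E|\partial F(z^{(k)})|^2$. If $4k\le N$, apply \eqref{eq:smooth} with $z'=z^{(2k)}$. By \eqref{eq:track}, $\E|x_{N+1-2k}-z^{(2k)}|^2\le2ks^2\sigma^2$, so $G_k\le G_{2k}+2\sigma^2/k$. For the largest such power $k^*$ we have $k^*>N/4$. Here \eqref{eq:smooth} with $z'=y$ and the first assertion give
\[
G_{k^*}\le\frac{|x_1-y|^2+Ns^2\sigma^2}{(sk^*)^2}\le\frac{16|x_1-y|^2}{(sN)^2}+\frac{4\sigma^2}{k^*}.
\]
Summing the geometric series yields $G_k\le4\sigma^2/k+16|x_1-y|^2/(sN)^2$. Finally take $z=P^{2k}(x_{N+1-2k})$. Its slope is at most that of $z^{(k)}$, and \eqref{eq:track} bounds its distance to $x_{N+1}$.
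\end{proof}

\end{document}
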